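\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage{hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\muh}{\widehat{\mu}}
\newcommand{\EE}[1]{\mathbb{E}\left[{#1}\right]}
\newcommand{\PP}[1]{\mathbb{P}\left\{{#1}\right\}}
\newcommand{\VV}[1]{\mathrm{Var}\left({#1}\right)}
\newcommand{\iso}{\textnormal{iso}}
\newcommand{\cE}{\mathcal{E}}

\title{The bias of isotonic regression, by Skorokhod embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dai, Song, Barber and Raskutti proved that isotonic regression has bias of order $n^{-\beta/3}$, up to log factors, when the mean is strictly increasing and H\"older smooth with exponent $1\leq\beta\leq 2$ and the noise is subexponential. We give a short proof of their theorem under the same assumptions. It uses only textbook facts about Brownian motion and martingales, and needs neither a strong approximation theorem nor any control of the breakpoints of the fit. For $\beta=2$ it improves the log factor from $(\log n)^{10/3}$ to $(\log n)^{5/3}$. A separate short argument gives the matching lower bound with no log factor.
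\end{abstract}

\section{Introduction}

Let $Y=\mu+Z\in\R^n$, where $\mu$ is an unknown nondecreasing vector and $Z$ is centered noise. Isotonic regression estimates $\mu$ by the nondecreasing vector closest to the data,
\[\muh=\iso(Y)=\arg\min\big\{\|Y-x\|_2 : x\in\R^n,\ x_1\leq\dots\leq x_n\big\}.\]
The classical theory of this estimator can be found in \citet{barlow}. Our subject is its bias $\EE{\muh_i}-\mu_i$ at a single index $i$.

\subsection{Error and bias}

For a Lipschitz mean, the error $\muh_i-\mu_i$ is typically of size $n^{-1/3}$ \citep{brunk,zhang,yang}. Its expectation can be much smaller. After earlier bounds of \citet{durot} and \citet{banerjee}, the correct order was found by \citet{dai}. For a strictly increasing mean with H\"older exponent $\beta\in[1,2]$, they showed that
\begin{equation}\label{eq:dai}
\big|\EE{\muh_i}-\mu_i\big|\lesssim
\begin{cases}(\log n/n)^{\beta/3}, & \beta<2,\\ (\log n)^{10/3}\,n^{-2/3}, & \beta=2,\end{cases}
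\end{equation}
and that the power of $n$ cannot be improved.

If the mean is linear and the noise is i.i.d.\ Gaussian, symmetry makes the bias vanish at the midpoint. The difficulty is to handle noise that is skewed, discrete, and different at every index. For this, \citet{dai} use the strong approximation theorem of \citet{sakh85}, an extension of the Koml\'os--Major--Tusn\'ady (KMT) construction. To transfer the approximation to $\muh_i$ they prove a ``breakpoint lemma'', which rests on a theorem of \citet{andersen} and a comparison of Gaussian likelihoods. They then localize using the uniform error bound of \citet{yang}. The closest later work we know of is by \citet{hankato}, who obtain Berry--Esseen bounds for $\muh_i$ under i.i.d.\ noise from the KMT theorem and an anti-concentration inequality.

\subsection{Contributions}

We prove \eqref{eq:dai} without these tools. The event $\{\muh_i>u\}$ is a comparison between the maxima of two independent random walks, each with about $m\approx n^{2/3}$ relevant steps. So we need to approximate only two numbers, rather than whole paths.

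For that, Skorokhod's embedding is enough. It writes a walk as a Brownian motion observed at times $T_k$ with $|T_k-k|\approx m^{1/2}$. As an approximation of paths it has error about $m^{1/4}$, which is too large. But a maximum is unaffected by a change of clock. The clock error enters only through the drift, whose slope is about $m^{-1/2}$, and so it costs a constant, up to log factors.

Several ingredients are borrowed. The choice of window, the linear approximation of the mean, and the final appeal to symmetry follow \citet{dai}. The passage to maxima is the switching relation of \citet{groeneboom}. Lemma~\ref{lem:anti} is an easy infinite-horizon counterpart of the anti-concentration inequality in \citet{hankato}. The idea that the embedding gives nearly $m^{-1/2}$ rates for particular functionals goes back to \citet{skorokhod} and \citet{sawyer}; sharp rates for boundary crossing by i.i.d.\ walks are due to \citet{nagaev} and \citet{sakh74}. The only results we use without proof are the min-max formula, standard martingale and Markov properties, and the two facts (B1) and (B2) stated in Section~\ref{sec:lemmas}.

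\section{Main results}

Our assumptions are those of \citet[Theorem 1]{dai}. The mean is strictly increasing and Lipschitz: for some $0<L_0\leq L_1$,
\begin{equation}\label{eq:slope}
L_0\,\frac{k-j}{n}\leq \mu_k-\mu_j\leq L_1\,\frac{k-j}{n}\qquad(j\leq k).
\end{equation}
It is also H\"older smooth, in the sense that it stays close to its chords: for some $M$ and some $\beta\in[1,2]$,
\begin{equation}\label{eq:holder}
\left|\mu_j-\frac{(k-j)\mu_i+(j-i)\mu_k}{k-i}\right|\leq\frac M4\left(\frac{k-i}{n}\right)^{\beta}\qquad(i\leq j\leq k,\ i<k).
\end{equation}
The noise variables are independent, and for some $\lambda,\tau>0$,
\begin{equation}\label{eq:noise}
\EE{Z_j}=0,\qquad \EE{e^{tZ_j}}\leq e^{t^2\lambda^2/2}\quad(|t|\leq\tau).
\end{equation}
Their standard deviations $\sigma_j$, which are at most $\lambda$ by \eqref{eq:noise}, satisfy
\begin{equation}\label{eq:var}
\sigma_j\geq\sigma_{\min}>0,\qquad |\sigma_j-\sigma_k|\leq L_\sigma\,\frac{|j-k|}{n}.
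\end{equation}

\subsection{The upper bound}

\begin{theorem}\label{thm:upper}
Assume \eqref{eq:slope}--\eqref{eq:var}. There are constants $C,C'$, depending only on $L_0$, $L_1$, $M$, $\beta$, $\lambda$, $\tau$, $\sigma_{\min}$, $L_\sigma$, such that
\[\big|\EE{\muh_i}-\mu_i\big|\leq
\begin{cases}C(\log n/n)^{\beta/3}, & 1\leq\beta<2,\\ C(\log n)^{5/3}\,n^{-2/3}, & \beta=2,\end{cases}\]
whenever $\min\{i,\,n+1-i\}\geq C'(\log n)^{1/3}n^{2/3}$.
\end{theorem}

\noindent This is the main theorem of \citet{dai}, on the same range of indices, with a smaller power of $\log n$ when $\beta=2$.

\subsection{A matching lower bound}

The breakpoint lemma is also used by \citet[Theorem 2]{dai} to prove a lower bound of order $n^{-\beta/3}(\log n)^{-5\beta/3}$. It can be avoided there too, and the log factor then disappears.

\begin{theorem}\label{thm:lower}
Let $L_1>L_0>0$, $M>0$, $\beta\in[1,2]$ and $\sigma>0$. There are constants $C,C'>0$, depending only on these parameters, with the following property. For every $n\geq C$ there is a $\mu$ satisfying \eqref{eq:slope} and \eqref{eq:holder} such that, for $Y\sim\mathcal N(\mu,\sigma^2\mathbf I_n)$,
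\[\big|\EE{\muh_i}-\mu_i\big|\geq C'n^{-\beta/3}\quad\text{for at least $n/8$ indices $i$.}\]
\end{theorem}

\noindent The proofs of the two theorems are independent of each other.

\section{Proofs of main results}

\subsection{Properties of isotonic regression}

Write $\overline Y_{j:k}$ for the average of $Y_j,\dots,Y_k$. The min-max formula \citep[Chapter 1]{barlow} states that
\begin{equation}\label{eq:minmax}
\muh_i=\max_{j\leq i}\,\min_{k\geq i}\,\overline Y_{j:k}.
\end{equation}
Thus $\muh_i>u$ if and only if, for some $j\leq i$, we have $\sum_{\ell=j}^k(Y_\ell-u)>0$ for all $k\geq i$. Splitting the sum at $i$ gives
\begin{equation}\label{eq:switch}
\muh_i>u\iff (Y_i-u)+\max_{0\leq k<i}\sum_{\ell=1}^k(Y_{i-\ell}-u)\;>\;\max_{0\leq k\leq n-i}\sum_{\ell=1}^k(u-Y_{i+\ell}).
\end{equation}
By its definition, $\iso$ commutes with adding a constant, with multiplying by a positive constant, and with the \emph{reflection} $(y_1,\dots,y_n)\mapsto(-y_n,\dots,-y_1)$.

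\subsection{Two lemmas on maxima}\label{sec:lemmas}

Let $W$ be a standard Brownian motion. We use two classical facts.
\begin{itemize}
\item[(B1)] For $c>0$, the variable $\sup_{s\geq0}(W_s-cs)$ is exponential with rate $2c$ \citep[Section 3.5]{ks}.
\item[(B2)] (Skorokhod embedding.) If $\EE{\xi}=0$ and $\EE{\xi^4}<\infty$, there is a stopping time $\theta$ of $W$ such that $W_\theta$ has the law of $\xi$, $\EE{\theta}=\EE{\xi^2}$, and $\EE{\theta^2}\leq4\EE{\xi^4}$ \citep[Section 37]{billingsley}.
\end{itemize}
In both lemmas, $m\geq2$ is an integer, $b,\delta>0$, and $g:[0,\infty)\to\R$ satisfies
\begin{equation}\label{eq:g}
g(0)=0,\qquad g\text{ is $b$-Lipschitz},\qquad g(s)\geq\delta s\ \text{ for } s\geq m.
\end{equation}
We set $H=\sup_{s\geq0}\{W_s-g(s)\}$, which is almost surely finite.

\begin{lemma}[Anti-concentration]\label{lem:anti}
For every interval $I$ of length $|I|$, $\PP{H\in I}\leq 2b|I|$.
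\end{lemma}
\begin{proof}
It suffices to treat $I=(x,x+\epsilon]$. If $H>x$, then $\rho=\inf\{s:W_s-g(s)\geq x\}$ is finite, and
\[H\geq x+\sup_{s\geq0}(W_{\rho+s}-W_\rho-bs).\]
By the strong Markov property and (B1), given $\rho<\infty$ this supremum is at most $\epsilon$ with probability $1-e^{-2b\epsilon}\leq2b\epsilon$.
\end{proof}

\begin{lemma}[Coupling of maxima]\label{lem:couple}
Let $\xi_1,\dots,\xi_m$ be independent variables satisfying \eqref{eq:noise}, with $|\VV{\xi_k}-1|\leq v$ for all $k$. Then
$V=\max_{0\leq k\leq m}\{\xi_1+\dots+\xi_k-g(k)\}$
can be coupled with $H$ so that
\[\EE{|V-H|}\leq C(\log m+b\sqrt m)+bmv+\delta^{-1}e^{-\delta^2m/2},\]
where $C$ depends only on $\lambda$ and $\tau$.
\end{lemma}
\begin{proof}
Put $T_0=0$ and $T_k=T_{k-1}+\theta_k$, where $\theta_k$ embeds $\xi_k$, as in (B2), in the Brownian motion restarted at $T_{k-1}$. The pairs $(\theta_k,W_{T_k}-W_{T_{k-1}})$ are independent, so we may take $\xi_1+\dots+\xi_k=W_{T_k}$. Define
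\begin{gather*}
D=\max_{0\leq k\leq m}|T_k-k|,\qquad G=\max_{0\leq k<m}\ \sup_{T_k\leq s\leq T_{k+1}}|W_s-W_{T_k}|,\\
R=\Big(\sup_{s\geq0}(W_s-\delta s/2)-\delta m/2\Big)_+.
\end{gather*}
We claim that
\begin{equation}\label{eq:pathwise}
|V-H|\leq b(D+1)+G+R.
\end{equation}
Since $W_{T_k}-g(k)\leq W_{T_k}-g(T_k)+bD$, we have $V\leq H+bD$. For the other direction there are two cases.
\begin{itemize}
\item If $T_k\leq s\leq T_{k+1}$ with $k<m$, then $|s-k|\leq D+1$, so $W_s-g(s)\leq V+G+b(D+1)$.
\item If $s\geq T_m$, then $s$ is within $D$ of $\max\{s,m\}$, so $g(s)\geq\delta(s+m)/2-bD$ by \eqref{eq:g}. Hence $W_s-g(s)\leq R+bD$, while $V\geq0$.
\end{itemize}
This proves \eqref{eq:pathwise}, and it remains to take expectations.

By (B1), $\EE{R}=\delta^{-1}e^{-\delta^2m/2}$. By \eqref{eq:noise}, $\EE{e^{\tau|\xi_k|}}\leq C$, so $\VV{\theta_k}\leq4\EE{\xi_k^4}\leq C$. As $|\EE{T_k}-k|\leq mv$, Doob's $L^2$ inequality gives $\EE{D}\leq mv+C\sqrt m$. Finally, since $\EE{\theta_k}<\infty$, the motion restarted at $T_{k-1}$ and stopped after time $\theta_k$ is an $L^2$-bounded martingale with terminal value $\xi_k$. Doob's maximal inequality and a union bound give
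\[\PP{G>x}\leq e^{-\tau x}\sum_{k=1}^m\EE{e^{\tau|\xi_k|}}\leq Cme^{-\tau x},\]
and so $\EE{G}\leq C\log m$.
\end{proof}

\subsection{Proof of upper bound (Theorem~\ref{thm:upper})}

Reflection preserves the assumptions and the range of indices, so we only need to bound $\EE{\muh_i}-\mu_i$ from above. After shifting and rescaling, we may assume that $\mu_i=0$ and $\sigma_i=1$. This changes the parameters by bounded factors, because $\sigma_{\min}\leq\sigma_i\leq\lambda$. We may also assume that $n$ is large: for $n=1$ there is no bias, and for bounded $n\geq2$ a large $C'$ leaves no admissible $i$. Below, $C$ depends only on the parameters and may change from line to line. Set
\[\delta=\left(\frac{80L_1\lambda^2\log n}{n}\right)^{1/3},\qquad m=\left\lceil\frac{4n\delta}{L_0}\right\rceil,\]
and take $C'$ large enough that $m<i\leq n-m$. There are three steps.
\begin{itemize}
\item \textbf{Step 1:} We reduce to comparing the maxima of two walks of length $m$.
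\item \textbf{Step 2:} We replace these by Brownian maxima, using Lemmas~\ref{lem:anti} and~\ref{lem:couple}.
\item \textbf{Step 3:} We integrate over the level, and the Brownian terms cancel by symmetry.
\end{itemize}

\subsubsection{Step 1: reduce to two walks}

Let $h=n\delta/(2L_1)$, so that $h\leq m$. Let $\cE$ be the event that $\overline Z_{j:k}\leq\delta/2$ for every interval of length $k-j+1\geq h$. For large $n$ we have $\delta/(2\lambda^2)\leq\tau$, so Chernoff's bound gives
\[\PP{\cE^c}\leq n^2e^{-h\delta^2/(8\lambda^2)}=n^{-3}.\]
On $\cE$, taking $k=i+\lfloor h\rfloor$ in \eqref{eq:minmax} shows that $\muh_i\leq L_1h/n+\delta/2=\delta$. Also $\EE{\muh_i^2}\leq\sum_j\EE{Y_j^2}\leq Cn$. By Cauchy--Schwarz,
\begin{equation}\label{eq:tail}
\EE{(\muh_i-\delta)_+}\leq C/n.
\end{equation}

Next let $a=(\mu_{i+m}-\mu_{i-m})/(2m)$, which lies in $[L_0/n,L_1/n]$. Applying \eqref{eq:holder} to the chord over $[i-m,i+m]$, at the points $i+\ell$ and $i$, we get
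\begin{equation}\label{eq:linear}
|\mu_{i+\ell}-a\ell|\leq\eta:=\frac M2\left(\frac{2m}{n}\right)^\beta\qquad(|\ell|\leq m).
\end{equation}
For $|t|\leq\delta$ define
\[g_t(s)=\int_0^s\big(a\min\{\lceil r\rceil,m\}-t\big)\,\mathsf dr,\]
so that $g_t(k)=\sum_{\ell=1}^k(a\ell-t)$ for integers $0\leq k\leq m$. Define also
\[V_-=\max_{0\leq k\leq m}\Big\{\sum_{\ell=1}^kZ_{i-\ell}-g_{-t}(k)\Big\},\qquad
V_+=\max_{0\leq k\leq m}\Big\{-\sum_{\ell=1}^kZ_{i+\ell}-g_{t}(k)\Big\}.\]
Apply \eqref{eq:switch} with $u=\eta+t$. By \eqref{eq:linear}, the maximum on the right is at least $V_+$, and in the maximum on the left the terms with $k\leq m$ are at most $V_-$. On $\cE$, each term with $k>m$ is at most
\[\frac{k\delta}{2}-\frac{L_0k^2}{2n}+k\delta<0\leq V_-.\]
Since $Y_i-u\leq|Z_i|+\delta$, we conclude that
\begin{equation}\label{eq:step1}
\PP{\muh_i>\eta+t}\leq\PP{V_+<V_-+|Z_i|+\delta}+n^{-3}\qquad(|t|\leq\delta).
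\end{equation}

\subsubsection{Step 2: pass to Brownian maxima}

Fix $|t|\leq\delta$. Because $am\geq4\delta$, we have $g_{\pm t}(m)\geq m(am/2-\delta)\geq\delta m$, and the slope of $g_{\pm t}$ beyond $m$ is at least $3\delta$. So $g_t$ and $g_{-t}$ satisfy \eqref{eq:g} with $b=am+\delta\leq C\delta$. By \eqref{eq:var}, the variances in the window are within $v=C\delta$ of $1$. Moreover $\delta^2m\leq C\log n$, and $\delta^2m\geq320\log n$ since $L_1\geq L_0$ and $\lambda\geq1$. The bound in Lemma~\ref{lem:couple} is therefore at most $C\log n$.

The variables $V_-,Z_i,V_+$ are independent. We can thus apply Lemma~\ref{lem:couple} on each side, with Brownian motions $W^-,W^+$ independent of each other and of $Z_i$. Put
\[H_\pm=\sup_{s\geq0}\{W^\pm_s-g_{\pm t}(s)\},\qquad \epsilon_-=|V_--H_-|+|Z_i|+\delta,\qquad\epsilon_+=|V_+-H_+|.\]
Then $(H_-,\epsilon_-)$ is independent of $(H_+,\epsilon_+)$, and $\EE{\epsilon_\pm}\leq C\log n$.

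The event on the right of \eqref{eq:step1} implies $H_+-H_-<\epsilon_-+\epsilon_+$, and hence one of
\[H_+\leq H_-,\qquad H_-<H_+\leq H_-+2\epsilon_-,\qquad H_+-2\epsilon_+\leq H_-<H_+.\]
Condition on $(H_-,\epsilon_-)$ and apply Lemma~\ref{lem:anti} to $H_+$: the second event has probability at most $4b\,\EE{\epsilon_-}$. In the same way, the third has probability at most $4b\,\EE{\epsilon_+}$. Writing $p(t)=\PP{H_+\leq H_-}$, we obtain
\begin{equation}\label{eq:step2}
\PP{\muh_i>\eta+t}\leq p(t)+C\delta\log n\qquad(|t|\leq\delta).
\end{equation}

\subsubsection{Step 3: use symmetry}

Replacing $t$ by $-t$ exchanges the laws of $H_+$ and $H_-$. These variables are independent, and have no atoms by Lemma~\ref{lem:anti}. Hence
\[p(t)+p(-t)=1.\]
Every real $x$ satisfies
\[x\leq\int_0^\delta\big(\mathbf 1\{x>t\}+\mathbf 1\{x>-t\}-1\big)\,\mathsf dt+(x-\delta)_+,\]
because the integral equals $x$ clipped to $[-\delta,\delta]$. Take $x=\muh_i-\eta$ and then expectations. By \eqref{eq:step2} and \eqref{eq:tail},
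\[\EE{\muh_i}\leq\eta+C\delta^2\log n+\frac Cn\leq C\left(\frac{\log n}{n}\right)^{\beta/3}+\frac{C(\log n)^{5/3}}{n^{2/3}}.\]
The first term dominates when $\beta<2$, and the second when $\beta=2$. This proves the theorem.\qed

\subsection{Proof of lower bound (Theorem~\ref{thm:lower})}

An estimator with small variance cannot follow a narrow bump in the mean. We make this precise with the Hammersley--Chapman--Robbins inequality, as in the bias-variance lower bounds of \citet{derumigny} (see also \citet{low}), and then average over many bumps as in Assouad's method.

\subsubsection{Step 1: bound the change in expectation}

Let $\mu$ satisfy \eqref{eq:slope}, let $q=\lceil n^{2/3}\rceil$, and let $q<i\leq n-q$. We first recall a standard risk bound (compare \citet{zhang}). By \eqref{eq:minmax},
\[\muh_i-\mu_i\leq L_1q/n+\max_{j\leq i}\overline Z_{j:i+q}.\]
The noise is now i.i.d., so these averages form a martingale in $j$, and by Doob's inequality their maximum has second moment at most $4\sigma^2/q$. Using reflection for the other side, we get $\mathbb E_\mu[(\muh_i-\mu_i)^2]\leq K^2n^{-2/3}$, where $K$ depends only on $L_1,\sigma$.

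Suppose that $d=\|\mu'-\mu\|_2\leq\sigma$. The likelihood ratio $\Lambda$ of $\mathcal N(\mu',\sigma^2\mathbf I_n)$ to $\mathcal N(\mu,\sigma^2\mathbf I_n)$ satisfies $\mathbb E_\mu[(\Lambda-1)^2]=e^{d^2/\sigma^2}-1\leq2d^2/\sigma^2$. By Cauchy--Schwarz,
\begin{equation}\label{eq:hcr}
\big|\mathbb E_{\mu'}[\muh_i]-\mathbb E_\mu[\muh_i]\big|=\big|\mathbb E_\mu[(\Lambda-1)(\muh_i-\mu_i)]\big|\leq\sqrt2\,Kn^{-1/3}d/\sigma.
\end{equation}

\subsubsection{Step 2: add bumps}

For a small constant $c\in(0,1]$, let
\[w=\lfloor cn^{2/3}\rfloor,\qquad\gamma=c_0(w/n)^\beta,\qquad c_0=\min\Big\{\frac{M}{\pi^2},\frac{L_1-L_0}{2\pi}\Big\}.\]
For each $\omega\in\{0,1\}^{\lceil n/w\rceil}$ define
\[\mu^\omega_j=\frac{L_0+L_1}{2}\cdot\frac jn+\phi(j),\qquad\phi(x)=\gamma\,\omega_{\lceil x/w\rceil}\sin^2(\pi x/w)\quad(0<x\leq n).\]
Since $|\phi'|\leq\pi\gamma/w\leq(L_1-L_0)/(2n)$, condition \eqref{eq:slope} holds. Also $0\leq\phi\leq\gamma$, and $\phi'$ is $2\pi^2\gamma/w^2$-Lipschitz. So over an interval of length $\ell$, $\phi$ deviates from its chord by at most
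\[\min\Big\{\gamma,\frac{\pi^2\gamma\ell^2}{4w^2}\Big\}\leq\frac{\pi^2\gamma}{4}\Big(\frac\ell w\Big)^\beta\leq\frac M4\Big(\frac\ell n\Big)^\beta,\]
which is \eqref{eq:holder}.

Let $J$ be the set of $i$ with $q<i\leq n-q$ and $\sin^2(\pi i/w)\geq1/2$. For large $n$ we have $|J|\geq n/4$. Fix $i\in J$ and flip the bit $\omega_{\lceil i/w\rceil}$. This moves $\mu_i^\omega$ by at least $\gamma/2$, and moves the vector $\mu^\omega$ by a distance $d\leq\gamma\sqrt w\leq c_0c^{3/2}$. If $c$ is small enough, then $d\leq\sigma$, and by \eqref{eq:hcr} the expectation of $\muh_i$ moves by at most $\sqrt{2c}\,K\gamma/\sigma\leq\gamma/4$. So for one of the two signals, the bias at $i$ has magnitude at least $\gamma/8$.

Each $i\in J$ therefore has bias of magnitude at least $\gamma/8$ for at least half of all $\omega$. By averaging, some $\omega$ has this property for at least $|J|/2\geq n/8$ indices. Since $\gamma\asymp n^{-\beta/3}$, the theorem follows.\qed

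\section{Discussion}

The upper bound depends on two scales balancing: the clock error of Skorokhod's embedding is about $n^{1/3}$, and the drift it acts on has slope about $n^{-1/3}$. Theorems~\ref{thm:upper} and~\ref{thm:lower} now differ only by the log factors in the upper bound, and we do not know whether these can be removed entirely. We have not revisited two further results of \citet{dai}: their remark that Gaussian noise allows the bound $(\log n/n)^{2/3}$ when $\beta=2$, and their lower bound for means that are not strictly increasing.

\begin{thebibliography}{99}\small

\bibitem[Banerjee et~al.(2019)]{banerjee}
M.~Banerjee, C.~Durot, and B.~Sen.
Divide and conquer in nonstandard problems and the super-efficiency phenomenon.
\emph{Ann. Statist.}, 47:720--757, 2019.

\bibitem[Barlow et~al.(1972)]{barlow}
R.~E. Barlow, D.~J. Bartholomew, J.~M. Bremner, and H.~D. Brunk.
\emph{Statistical Inference under Order Restrictions}. Wiley, 1972.

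\bibitem[Billingsley(1995)]{billingsley}
P.~Billingsley. \emph{Probability and Measure}. Wiley, third edition, 1995.

\bibitem[Brunk(1970)]{brunk}
H.~D. Brunk. Estimation of isotonic regression.
In \emph{Nonparametric Techniques in Statistical Inference}. Cambridge University Press, 1970.

\bibitem[Dai et~al.(2019)]{dai}
R.~Dai, H.~Song, R.~F. Barber, and G.~Raskutti.
The bias of isotonic regression. arXiv:1908.04462, 2019.

\bibitem[Derumigny and Schmidt-Hieber(2023)]{derumigny}
A.~Derumigny and J.~Schmidt-Hieber.
On lower bounds for the bias-variance trade-off.
\emph{Ann. Statist.}, 51, 2023. arXiv:2006.00278.

\bibitem[Durot(2002)]{durot}
C.~Durot. Sharp asymptotics for isotonic regression.
\emph{Probab. Theory Related Fields}, 122:222--240, 2002.

\bibitem[Groeneboom(1985)]{groeneboom}
P.~Groeneboom. Estimating a monotone density.
In \emph{Proceedings of the Berkeley Conference in Honor of Jerzy Neyman and Jack Kiefer}, volume~II. Wadsworth, 1985.

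\bibitem[Han and Kato(2022)]{hankato}
Q.~Han and K.~Kato.
Berry--Esseen bounds for Chernoff-type nonstandard asymptotics in isotonic regression.
\emph{Ann. Appl. Probab.}, 32:1459--1498, 2022.

\bibitem[Karatzas and Shreve(1991)]{ks}
I.~Karatzas and S.~E. Shreve.
\emph{Brownian Motion and Stochastic Calculus}. Springer, second edition, 1991.

\bibitem[Low(1995)]{low}
M.~G. Low. Bias-variance tradeoffs in functional estimation problems.
\emph{Ann. Statist.}, 23:824--835, 1995.

\bibitem[Nagaev(1970)]{nagaev}
S.~V. Nagaev. On the speed of convergence in a boundary problem, I and II.
\emph{Teor. Veroyatnost. i Primenen.}, 15:179--199 and 419--441, 1970.

\bibitem[Sakhanenko(1974)]{sakh74}
A.~I. Sakhanenko. On the speed of convergence in a boundary problem.
\emph{Teor. Veroyatnost. i Primenen.}, 19:416--421, 1974.

\bibitem[Sakhanenko(1985)]{sakh85}
A.~I. Sakhanenko.
Convergence rate in the invariance principle for non-identically distributed variables with exponential moments.
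In \emph{Advances in Probability Theory: Limit Theorems for Sums of Random Variables}, 1985.

\bibitem[Sawyer(1972)]{sawyer}
S.~Sawyer. Rates of convergence for some functionals in probability.
\emph{Ann. Math. Statist.}, 43:273--284, 1972.

\bibitem[Skorokhod(1965)]{skorokhod}
A.~V. Skorokhod. \emph{Studies in the Theory of Random Processes}. Addison-Wesley, 1965.

\bibitem[Sparre Andersen(1954)]{andersen}
E.~Sparre Andersen. On the fluctuations of sums of random variables II.
\emph{Math. Scand.}, 2, 1954.

\bibitem[Yang and Barber(2019)]{yang}
F.~Yang and R.~F. Barber. Contraction and uniform convergence of isotonic regression.
\emph{Electron. J. Stat.}, 13, 2019. arXiv:1706.01852.

\bibitem[Zhang(2002)]{zhang}
C.-H. Zhang. Risk bounds in isotonic regression.
\emph{Ann. Statist.}, 30:528--555, 2002.

\end{thebibliography}

\end{document}
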